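\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Rev}{\textup{\textsc{Rev}}}
\newcommand{\SRev}{\textup{\textsc{SRev}}}
\newcommand{\CRev}{\textup{\textsc{CRev}}}
\newcommand{\MonRev}{\textup{\textsc{MonRev}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Selling Two Goods Separately, Without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For two goods whose values may be dependent in any way, separate prices, each
conditioned on the value of the other good, yield at least $77.4\%$ of the
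optimal revenue from an additive buyer. For independent goods these are
ordinary separate prices, so the result improves both the $62\%$ and the
$73\%$ guarantees of Hart and Reny (2019) while dropping their assumptions. The
constant cannot be raised beyond $1/(1+W(1/e))\approx 78.2\%$, and we show that
this value is exact when the comparison is with monotonic mechanisms.
\end{abstract}

\tableofcontents

\section{Introduction}

A seller who offers two goods to one buyer can usually earn more than the sum
of the two monopoly revenues. She can discount the bundle, and she can sell
lotteries. How much can such devices add? When the buyer's two values are
independent, they add only a bounded fraction. Hart and Nisan (2017) proved
that separate prices yield at least $50\%$ of the optimal revenue, and gave an
example in which they yield only about $78.2\%$. Hart and Reny (2019) raised the
guarantee to $62\%$, and to $73\%$ for regular distributions. When the values
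are dependent, on the other hand, separate prices guarantee no positive
fraction at all (Hart and Nisan 2013).

Under dependence a seller has two advantages. She can link the sales of the
goods, as before, and she can try to exploit what one value says about the
other. We show that the second advantage accounts for the entire collapse of
the guarantee. Once the separate prices are given that information, the
guarantee returns, for every joint distribution, with a constant close to the
best one possible for independent goods.

Specifically, let $X=(X_1,X_2)$ be the buyer's values. Let $\CRev(X)$, the
\emph{conditional separate revenue}, be the expected revenue when good 1 is sold
at the monopoly price for the distribution of $X_1$ given $X_2$, and good 2 at
the monopoly price for the distribution of $X_2$ given $X_1$. For independent
goods, $\CRev(X)$ is the usual revenue from selling separately. For dependent
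goods it is a benchmark: a seller facing a single buyer does not observe the
values on which these prices depend. Put
\begin{equation}\label{eq:constants}
a:=\frac{1}{2^{1/3}e}\approx 0.2920,\qquad \omega:=W(1/e)\approx 0.2785,
\end{equation}
where $W$ is the Lambert function, so that $\omega e^{\omega}=1/e$.

\begin{quote}
\noindent\textbf{Main Result.} \emph{For any two goods, independent or not, the
conditional separate revenue is at least $1/(1+a)\approx 77.4\%$ of the optimal
revenue. Furthermore, it is at least $1/(1+\omega)\approx 78.2\%$ of the revenue
of every monotonic mechanism, and this second constant is the best possible.}
\end{quote}

\noindent The two parts are Theorems \ref{th:main} and \ref{th:monotonic}. A
mechanism is monotonic if the payment does not fall when the buyer's values
rise.

For independent goods the first part gives $77.4\%$ for ordinary separate
prices, with no regularity assumption. For dependent goods it gives a guarantee
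for ordinary separate prices that declines continuously with the average
strength of the dependence (Corollary \ref{c:weak}). The proof establishes more
than an inequality between expectations: the two conditional pricing rules are
built from the mechanism alone, and the comparison holds for each buyer type
separately (Theorem \ref{th:pointwise}).

We do not determine the exact constant for unrestricted mechanisms and
arbitrary dependence. The results here place it between $1/(1+a)$ and
$1/(1+\omega)$, an interval shorter than one percentage point. We conjecture
that it equals $1/(1+\omega)$.

\subsection{Some Related Work}

For two independent goods, Kupfer (2017) gives bounds that improve as the two
one-good revenues move apart, and Babaioff, Nisan, and Rubinstein (2018) obtain
the tight fraction $1/(1+\omega)$ relative to deterministic mechanisms.
Giannakopoulos and Hahn (2026) prove that the optimal revenue from $k$
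independent goods is at most $1+1/2+\dots+1/k$ times the separate revenue, which
gives $2/3$ for two goods. They also prove that $1/(1+\omega)$ is the exact
guarantee for two goods that are independent and identically distributed.

Guarantees for simple mechanisms under particular forms of dependence appear in
Bateni, Dehghani, Hajiaghayi, and Seddighin (2015), Cheng, Gravin, Munagala, and
Wang (2018), and Cai and Oikonomou (2021). Conditional one-good problems arise
naturally in the duality arguments of the last two papers. We are not aware of
an earlier bound for arbitrary joint distributions that is near the constant
for independent goods.

Our benchmark can also be read as the revenue from two buyers, one for each
good, each offered a price that depends on the other's report. Comparing one
buyer with several such ``copies'' is a familiar technique; see Chawla, Malec,
and Sivan (2010). Prices of this kind are the bid-independent auctions of
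Goldberg, Hartline, Karlin, Saks, and Wright (2006). Chen, Gravin, and Lu (2014)
characterize the monotonic functions of the bids that such auctions can match,
and the second part of our Main Result rests on their idea. The first part
cannot be obtained in that way, because optimal mechanisms need not be monotonic
(Hart and Reny 2015). From Hart and Nisan (2017) and Hart and Reny (2019) we
borrow the device of fixing one value and treating the allocation of that good
as a rebate, which produces a mechanism for the other good.

\subsection{Organization of the Paper}

Section \ref{s:prelim} sets up the model and two elementary tools, and Section
\ref{s:overview} outlines the argument. Section \ref{s:decomposition} decomposes
the payment of an arbitrary finite menu into levels, and Section \ref{s:level}
solves the problem that arises at a single level. Section \ref{s:completing}
combines the two, proves the $77.4\%$ bound, and applies it to weakly dependent
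goods. Section \ref{s:monotonic} treats monotonic mechanisms.

\section{Preliminaries}\label{s:prelim}

\subsection{The Model}

A \emph{random valuation} $X=(X_1,X_2)$ is a random variable with values in
$\R_+^2$. Nothing is assumed about its distribution. A \emph{mechanism} is a
pair of Borel functions $q:\R_+^2\to[0,1]^2$ and $s:\R_+^2\to\R$. A buyer who
reports $x$ receives good $i$ with probability $q_i(x)$ and pays $s(x)$. Write
$b(x):=q(x)\cdot x-s(x)$ for the payoff of type $x$. All mechanisms are required
to be incentive compatible (IC) and individually rational (IR):
\[
b(x)\ge q(x')\cdot x-s(x')\quad\text{and}\quad b(x)\ge 0\qquad\text{for all }x,x'.
\]
The \emph{optimal revenue} $\Rev(X)$ is the supremum of $\E[s(X)]$ over all
mechanisms, and $\MonRev(X)$ is the supremum over those for which $s$ is
nondecreasing in both coordinates.

For a single good with value $Y$ the optimal revenue is
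$\Rev(Y)=\sup_{p\ge0}p\,\P[Y\ge p]$ (Myerson 1981). The \emph{separate revenue}
is $\SRev(X):=\Rev(X_1)+\Rev(X_2)$. For $\{i,j\}=\{1,2\}$, let
\[
\Rev(X_i\mid X_j):=\sup_{p\ge 0}\,p\,\P[X_i\ge p\mid X_j].
\]
This is a random variable, since the supremum may be restricted to rational $p$.
The \emph{conditional separate revenue} is
\[
\CRev(X):=\E\big[\Rev(X_1\mid X_2)\big]+\E\big[\Rev(X_2\mid X_1)\big]\in[0,\infty].
\]
If $X_1$ and $X_2$ are independent, then $\CRev(X)=\SRev(X)$.

We use two published results.
\begin{description}
\item[(F1)] If $X^n$ converges in distribution to $X$, then
$\Rev(X)\le\liminf_n\Rev(X^n)$. No independence is needed (Hart and Reny 2019,
Appendix A).
\item[(F2)] Let $V_1,V_2$ be independent, with $\P[V_i\ge p]=1/p$ for $p\ge1$.
Then $\Rev(V_1,V_2)=2(1+\omega)$, and this revenue is attained by posting a
price for the bundle (Hart and Nisan 2017).
\end{description}
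Since $\CRev(V_1,V_2)=2$ and bundling is monotonic, (F2) shows that neither
fraction in the Main Result can exceed $1/(1+\omega)$.

\subsection{Weights and Covers}

The \emph{weight} of a nondecreasing function $\rho:\R_+\to\R_+$ is
\[
\|\rho\|:=\int_0^\infty\frac{\rho(z)}{z^2}\dd z .
\]
The payment $p\,\one_{z\ge p}$ generated by a posted price $p>0$ has weight $1$.
Weights add, and if $\rho(0)=0$ and $w\ge 0$, then $z\mapsto\rho(wz)$ has weight
$w\|\rho\|$.

A \emph{$c$-cover} of a function $f$ on a subset of $\R_+^2$ is a pair of
functions $\rho_1(x_1\mid x_2)$ and $\rho_2(x_2\mid x_1)$ such that
\[
f(x)\le\rho_1(x_1\mid x_2)+\rho_2(x_2\mid x_1)
\]
on that subset, and each $\rho_i(\,\cdot\mid x_j)$ is nonnegative,
nondecreasing, and of weight at most $c$.

\begin{lemma}\label{l:cover}
If $X$ has finite support and $f$ has a $c$-cover on this support, then
$\E[f(X)]\le c\,\CRev(X)$.
\end{lemma}

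\begin{proof}
Let $\rho$ be nonnegative and nondecreasing, with finite weight. Put
$p_t:=\inf\{z:\rho(z)>t\}$, where $\inf\emptyset=\infty$. Then
$\|\rho\|=\int_0^\infty(1/p_t)\dd t$. For any one-good value $Y$,
\[
\E[\rho(Y)]\le\int_0^\infty\P[Y\ge p_t]\dd t\le\|\rho\|\,\Rev(Y).
\]
Apply this to $\rho_i(\,\cdot\mid X_j)$ and the conditional distribution of
$X_i$ given $X_j$, take expectations, and add over $i=1,2$.
\end{proof}

\subsection{Rounding}

The next lemma lets us work with finite supports.

\begin{lemma}\label{l:round}
Let $\delta\ge0$, and let $r:\R_+\to\R_+$ be a Borel function with
$r(z)\le z+\delta$ for all $z$. Then
$\CRev(r(X_1),r(X_2))\le\CRev(X)+2\delta$.
\end{lemma}

\begin{proof}
For every $p\ge 0$,
\[
p\,\P[r(X_i)\ge p\mid X_j]\le p\,\P[X_i\ge p-\delta\mid X_j]\le\Rev(X_i\mid X_j)+\delta .
\]
Take conditional expectations given $r(X_j)$, then the supremum over rational
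$p$, and then expectations.
\end{proof}

\section{Overview of the Proof}\label{s:overview}

By Lemma \ref{l:cover}, it suffices to find a $(1+a)$-cover of the payment
function of every finite menu. Distributions play no further part, which is why
dependence does no harm.

We first attach to the menu two convex one-good tariffs $p_1$ and $p_2$. The
tariff $p_1$ records what it costs to obtain good 1 from the menu if the
accompanying amount of good 2 can be resold at half of $p_2$, and $p_2$ is
defined symmetrically. This circular definition is a contraction, so it has a
solution (Lemma \ref{l:tariffs}).

We then measure the quantity of each good by the amount that its tariff charges
for it, and call this amount the \emph{level}. In these units the menu can be
compared, at every level, with one fixed deterministic menu: either good for
$1$, or both for $3/2$. Different levels may correspond to very different values
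of the goods. The comparison bounds the payment by two one-good payments plus an
integral over levels of an explicit function (Proposition
\ref{p:decomposition}). The one-good payments have no cross-monotonicity, and
none is needed.

It remains to cover this explicit function, which we do by a formula
(Proposition \ref{p:level}). The extra weight spent on good $i$ is $a$ per unit
of quantity. Since there is one unit of each good, the total weight is $1+a$.

\section{Bounding the Payment by a Decomposition into Levels}\label{s:decomposition}

In this section $\theta\in(0,1)$ is fixed; later we take $\theta=1/2$.

A \emph{menu} is a finite set $M$ of entries $(q_1,q_2,t)\in[0,1]^2\times\R_+$,
where $t$ is the price. We require that $M$ contain $(0,0,0)$, that every other
entry have $t>0$, and that some entry have $q_1=q_2=1$. A mechanism $(q,s)$
\emph{uses} $M$ if, for every $x\in\R_+^2$, the triple $(q_1(x),q_2(x),s(x))$ is
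an entry of $M$ that maximizes $q_1x_1+q_2x_2-t$. Ties may be broken in any way.
Fix a menu $M$ and a mechanism that uses it.

\begin{lemma}\label{l:tariffs}
There are convex, piecewise linear, strictly increasing functions $p_1,p_2$ on
$[0,1]$, with $p_1(0)=p_2(0)=0$, such that for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{eq:price}
t\ge p_i(q_i)+\theta p_j(q_j)\qquad\text{for all }(q_1,q_2,t)\in M,
\end{equation}
and, for all $x_i\ge0$,
\begin{equation}\label{eq:conjugate}
A_i(x_i):=\max_{0\le y\le1}\,[x_iy-p_i(y)]
=\max_{(q_1,q_2,t)\in M}\,[x_iq_i+\theta p_j(q_j)-t].
\end{equation}
\end{lemma}

\begin{proof}
Given continuous functions $p_1,p_2$ on $[0,1]$, let $\tilde p_i$ be the lower
convex envelope of the finitely many points
\[
\big(q_i,\;t-\theta p_j(q_j)\big),\qquad(q_1,q_2,t)\in M .
\]
Both $q_i=0$ and $q_i=1$ occur, so $\tilde p_i$ is a continuous, piecewise
linear function on $[0,1]$. Moving each point vertically by at most $\delta$
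moves the envelope by at most $\delta$. Hence
$(p_1,p_2)\mapsto(\tilde p_1,\tilde p_2)$ is a contraction with factor $\theta$
in the supremum norm. Let $(p_1,p_2)$ be its fixed point. Then \eqref{eq:price}
holds because the points lie on or above the envelope, and \eqref{eq:conjugate}
holds because, in addition, each vertex of the envelope is one of the points.

Let $m$ be the least value taken by $p_1$ or $p_2$. Then $m=t-\theta p_j(q_j)$
for some entry and some $j$. By \eqref{eq:price}, $p_j(q_j)\le t-\theta m$, so
$m\ge(1-\theta)t+\theta^2m\ge\theta^2m$. Thus $m\ge0$. The entry $(0,0,0)$ now
gives $p_1(0)=p_2(0)=0$.

Finally, let $t_0$ be the least positive price in $M$. Every entry has
$p_j(q_j)\le t$, and so
$t-\theta p_j(q_j)\ge(1-\theta)t\ge(1-\theta)t_0q_i$. Therefore
$p_i(y)\ge(1-\theta)t_0y$ on $[0,1]$. Being convex and zero at $0$, the function
$p_i$ is strictly increasing.
\end{proof}

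For $0\le\ell<p_i(1)$, let $w_i(\ell)$ be the right derivative of the concave
function $p_i^{-1}$ at $\ell$, and put $w_i(\ell):=0$ for $\ell\ge p_i(1)$. Thus
$w_i$ is a nonnegative, nonincreasing step function, and
\begin{equation}\label{eq:w}
\int_0^{p_i(y)}w_i(\ell)\dd\ell=y\quad\text{for }0\le y\le1,
\qquad\int_0^\infty w_i(\ell)\dd\ell=1 .
\end{equation}
The value of good $i$ at level $\ell$ is
\[
z_i(\ell):=x_iw_i(\ell).
\]
It depends on the type only through $x_i$, and it is nonincreasing in $\ell$.
Writing $u^+:=\max\{u,0\}$, we have
\begin{equation}\label{eq:A}
x_iy-p_i(y)=\int_0^{p_i(y)}(z_i-1)\dd\ell,\qquad
A_i(x_i)=\int_0^\infty(z_i-1)^+\dd\ell .
\end{equation}

For each $x_2\ge0$, fix an entry $(q_1^*,q_2^*,t^*)$ of $M$, depending only on
$x_2$, that attains $A_2(x_2)$ in \eqref{eq:conjugate}:
\begin{equation}\label{eq:star}
A_2(x_2)=\theta p_1(q_1^*)+x_2q_2^*-t^* .
\end{equation}
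Define
\begin{align*}
\lambda_1&:=p_1(q_1^*),\\
R_1(x)&:=s(x)-x_2q_2(x)+A_2(x_2),\\
\sigma_1(x_1\mid x_2)&:=\big(R_1(x)-\theta\lambda_1\big)^+ .
\end{align*}
Note that $\lambda_1$ depends only on $x_2$. Define $\lambda_2$, $R_2$, and
$\sigma_2$ by interchanging the goods.

\begin{lemma}\label{l:own}
For $\{i,j\}=\{1,2\}$ and every $x_j\ge0$:
\begin{description}
\item[(i)] $z_j(\ell)\ge1$ for all $\ell<\lambda_i$.
\item[(ii)] The function $\sigma_i(\,\cdot\mid x_j)$ is nondecreasing, and its
weight is at most $1-\int_0^{\lambda_i}w_i(\ell)\dd\ell$.
\end{description}
\end{lemma}

\begin{proof}
Take $i=1$.

(i) By \eqref{eq:star}, \eqref{eq:price}, and \eqref{eq:conjugate},
\[
A_2(x_2)=\theta p_1(q_1^*)+x_2q_2^*-t^*\le x_2q_2^*-p_2(q_2^*)\le A_2(x_2),
\]
so both inequalities are equalities. The first says that
$t^*=\theta p_1(q_1^*)+p_2(q_2^*)$. Since also
$t^*\ge p_1(q_1^*)+\theta p_2(q_2^*)$ and $\theta<1$, we get
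$\lambda_1\le p_2(q_2^*)$. The second, together with \eqref{eq:A} and the
monotonicity of $z_2$, says that $z_2(\ell)\ge1$ for all $\ell<p_2(q_2^*)$.

(ii) Fix $x_2$, and put
\[
\pi(x_1):=R_1(x)-\theta\lambda_1=\big(s(x)-x_2q_2(x)\big)-\big(t^*-x_2q_2^*\big).
\]
Let $x=(x_1,x_2)$ and $x'=(x_1',x_2)$ with $x_1<x_1'$. The two IC constraints
between these types give $q_1(x')\ge q_1(x)$ and
$\pi(x_1')-\pi(x_1)\ge x_1(q_1(x')-q_1(x))\ge0$. So $\pi$, and with it
$\sigma_1=\pi^+$, is nondecreasing.

Now let $\varphi(x_1):=b(x)-(x_1q_1^*+x_2q_2^*-t^*)$. This function is
nonnegative, convex, and piecewise linear. Except at finitely many points,
$\varphi'(x_1)=q_1(x)-q_1^*\le1-q_1^*$ and
$x_1\varphi'(x_1)-\varphi(x_1)=\pi(x_1)$. Thus, for every $c>0$,
\[
\int_c^\infty\frac{\pi(x_1)}{x_1^2}\dd x_1
=\lim_{x_1\to\infty}\frac{\varphi(x_1)}{x_1}-\frac{\varphi(c)}{c}\le1-q_1^* .
\]
The set where $\pi>0$ is empty or a half-line. In the latter case, let $c$
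decrease to its left endpoint. Either way $\|\pi^+\|\le1-q_1^*$, and
$q_1^*=\int_0^{\lambda_1}w_1\dd\ell$ by \eqref{eq:w}.
\end{proof}

We can now state the decomposition. Put
\[
\varepsilon_i(\ell):=\one_{\ell<\lambda_i},\qquad
g(z,z'):=\big(\min\{z,1\}+\min\{z',1\}-1-\theta\big)^+ .
\]

\begin{proposition}\label{p:decomposition}
For every $x\in\R_+^2$,
\begin{multline}\label{eq:decomposition}
s(x)\le\sigma_1(x_1\mid x_2)+\sigma_2(x_2\mid x_1)\\
+\int_0^\infty\Big(\varepsilon_1\min\{z_1,\theta\}
+\varepsilon_2\min\{z_2,\theta\}+g(z_1,z_2)\Big)\dd\ell .
\end{multline}
\end{proposition}

\begin{proof}
Fix $x$. Write $q_i$ for $q_i(x)$, and put $\ell_i:=p_i(q_i)$ and
$D:=b(x)-A_1(x_1)-A_2(x_2)$. The definitions give the identity
\begin{equation}\label{eq:identity}
s(x)=R_1+R_2+D .
\end{equation}
The claim is symmetric in the goods, so assume that $\lambda_2\le\lambda_1$.

By Lemma \ref{l:own}(i), $z_2\ge1$ at all levels below $\lambda_1$. This has two
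consequences. First, $z_2\ge\theta$ at all levels below $\lambda_2$, and so
\begin{equation}\label{eq:R2}
R_2\le\sigma_2+\theta\lambda_2=\sigma_2+\int_0^\infty\varepsilon_2\min\{z_2,\theta\}\dd\ell .
\end{equation}
Second,
\begin{equation}\label{eq:split}
\min\{z_1,1\}=\min\{z_1,\theta\}+g(z_1,z_2)\qquad\text{for }\ell<\lambda_1 .
\end{equation}
In view of \eqref{eq:identity}--\eqref{eq:split}, it remains to prove that
\begin{equation}\label{eq:goal}
R_1+D\le\sigma_1+\int_0^{\lambda_1}\min\{z_1,1\}\dd\ell
+\int_{\lambda_1}^\infty g(z_1,z_2)\dd\ell .
\end{equation}

\medskip\noindent$\bullet$ \textbf{Case 1.} $\ell_1\le\lambda_1$. We have
$R_1+D=x_1q_1-A_1(x_1)$. By \eqref{eq:w} and \eqref{eq:A},
\[
R_1+D=\int_0^{\ell_1}z_1\dd\ell-\int_0^\infty(z_1-1)^+\dd\ell
\le\int_0^{\lambda_1}\min\{z_1,1\}\dd\ell ,
\]
which implies \eqref{eq:goal}.

\medskip\noindent$\bullet$ \textbf{Case 2.} $\ell_1>\lambda_1$. Let $c(\ell)$
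equal $1+\theta$, $1$, or $0$ according to whether both, one, or neither of the
inequalities $\ell<\ell_1$ and $\ell<\ell_2$ holds. By \eqref{eq:price},
\[
s(x)\ge\max\{\ell_1,\ell_2\}+\theta\min\{\ell_1,\ell_2\}=\int_0^\infty c(\ell)\dd\ell .
\]
Together with $x_iq_i-A_i(x_i)\le\int_0^{\ell_i}\min\{z_i,1\}\dd\ell$, this
gives $D\le\int_0^\infty\delta(\ell)\dd\ell$, where
\[
\delta(\ell):=\min\{z_1,1\}\one_{\ell<\ell_1}+\min\{z_2,1\}\one_{\ell<\ell_2}-c(\ell).
\]
At every level $\delta\le g(z_1,z_2)$, since $\delta\le0$ unless
$\ell<\min\{\ell_1,\ell_2\}$. At a level $\ell<\lambda_1$ we have $\ell<\ell_1$
and $z_2\ge1$. There $\delta$ equals $\min\{z_1,1\}-\theta$ if $\ell<\ell_2$, and
$\min\{z_1,1\}-1$ otherwise. Hence
\[
D\le\int_0^{\lambda_1}\min\{z_1,1\}\dd\ell-\theta\lambda_1
+\int_{\lambda_1}^\infty g(z_1,z_2)\dd\ell .
\]
Adding $R_1\le\sigma_1+\theta\lambda_1$ gives \eqref{eq:goal}.
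\end{proof}

\section{Covering a Single Level}\label{s:level}

From now on $\theta=1/2$, so that
$g(z,z')=(\min\{z,1\}+\min\{z',1\}-3/2)^+$. We must divide the integrand in
\eqref{eq:decomposition} between the two goods. By Lemma \ref{l:own}(ii), a
level with $\varepsilon_i=1$ uses none of the weight of $\sigma_i$. At such a
level we can therefore afford weight $1+a$ for good $i$, and at other levels
weight $a$.

The constant $a$ of \eqref{eq:constants} satisfies
\begin{equation}\label{eq:a}
\log\frac1a=1+\frac13\log2,\qquad\log\frac43<0.288<a<\frac12 .
\end{equation}
Define
\[
h(z):=\begin{cases}1,&0\le z\le1/2,\\ 3/2-z,&1/2\le z\le3/4,\\ 3/4,&z\ge3/4,\end{cases}
\qquad C(z):=a+1-h(z)+\log h(z),
\]
and
\begin{align*}
K_0(z\mid z')&:=\big(\min\{z,1\}-h(z')\big)^++\big(a+\log h(z')\big)\one_{z\ge1},\\
K_1(z\mid z')&:=\begin{cases}(z-C(z))^+,&z<1,\\ 3/4,&z\ge1.\end{cases}
\end{align*}
The function $K_1$ does not depend on $z'$.

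\begin{proposition}\label{p:level}
\begin{description}
\item[(i)] For $\varepsilon\in\{0,1\}$ and $z'\ge0$, the function
$K_\varepsilon(\,\cdot\mid z')$ is nondecreasing, vanishes at $0$, and has weight
$a+\varepsilon$.
\item[(ii)] Let $z,z'\ge0$ and $\varepsilon,\varepsilon'\in\{0,1\}$. Suppose that
$z'\ge1$ if $\varepsilon=1$, and that $z\ge1$ if $\varepsilon'=1$. Then
\begin{equation}\label{eq:level}
K_\varepsilon(z\mid z')+K_{\varepsilon'}(z'\mid z)\ge
\varepsilon\min\{z,\tfrac12\}+\varepsilon'\min\{z',\tfrac12\}+g(z,z').
\end{equation}
\end{description}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:a}, $a+\log h(z')>0$, so $K_0(\,\cdot\mid z')$ is nondecreasing.
It vanishes at $0$. Its first term has weight
$\int_{h(z')}^1\mathrm{d}z/z=-\log h(z')$, and its second has weight
$a+\log h(z')$. The sum is $a$.

The function $C$ is continuous. It equals $a$ on $[0,1/2]$, has derivative
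$1-1/(3/2-z)<0$ on $(1/2,3/4)$, and is constant on $[3/4,\infty)$. In particular,
\begin{equation}\label{eq:C}
C(z)\ge C(1)=\frac14+a-\log\frac43>\frac14\qquad\text{for all }z .
\end{equation}
Thus $K_1$ vanishes on $[0,a]$, equals the increasing function $z-C(z)$ on
$[a,1)$, jumps up by $C(1)-1/4$ at $z=1$, and is constant afterward.
Integrating by parts, its weight is
\begin{align*}
\int\frac{\mathrm{d}K_1(z)}{z}
&=\int_a^1\frac{\mathrm{d}z}{z}
+\int_{1/2}^{3/4}\Big(\frac1{3/2-z}-1\Big)\frac{\mathrm{d}z}{z}
+\Big(a-\log\frac43\Big)\\
&=\log\frac1a+\Big(\frac23\log2-\log\frac32\Big)+a-\log\frac43\\
&=\log\frac1a-\frac13\log2+a\;=\;1+a .
\end{align*}

(ii) By symmetry there are three cases.

\medskip\noindent$\bullet$ \textbf{Case 1.} $\varepsilon=\varepsilon'=0$. If
$z'\le3/4$, then $h(z')\le3/2-z'$, so $K_0(z\mid z')\ge g(z,z')$. The case
$z\le3/4$ is symmetric. If $z,z'\ge3/4$, the left side of \eqref{eq:level} is at
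least $(\min\{z,1\}-3/4)+(\min\{z',1\}-3/4)=g(z,z')$.

\medskip\noindent$\bullet$ \textbf{Case 2.} $\varepsilon=1$ and
$\varepsilon'=0$. Here $z'\ge1$, so the right side of \eqref{eq:level} is
$\min\{z,1\}$, and $K_0(z'\mid z)=C(z)$. For $z<1$ the left side is
$(z-C(z))^++C(z)\ge z$. For $z\ge1$ it is $3/4+C(z)>1$, by \eqref{eq:C}.

\medskip\noindent$\bullet$ \textbf{Case 3.} $\varepsilon=\varepsilon'=1$. Here
$z,z'\ge1$, and both sides equal $3/2$.
\end{proof}

\section{Completing the Proof}\label{s:completing}

We first obtain the comparison type by type.

\begin{theorem}\label{th:pointwise}
If a mechanism $(q,s)$ uses a menu, then $s$ has a $(1+a)$-cover on $\R_+^2$.
\end{theorem}

\begin{proof}
With the notation of Section \ref{s:decomposition} and $\theta=1/2$, define
\[
\rho_i(x_i\mid x_j):=\sigma_i(x_i\mid x_j)
+\int_0^\infty K_{\varepsilon_i(\ell)}\big(x_iw_i(\ell)\mid x_jw_j(\ell)\big)\dd\ell .
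\]
By Lemma \ref{l:own}(i), the hypothesis of Proposition \ref{p:level}(ii) holds at
every level, with $(z,z',\varepsilon,\varepsilon')=(z_1,z_2,\varepsilon_1,\varepsilon_2)$.
Proposition \ref{p:decomposition} therefore gives
$s(x)\le\rho_1(x_1\mid x_2)+\rho_2(x_2\mid x_1)$.

Now fix $x_j$. This also fixes $\lambda_i$, and hence $\varepsilon_i(\ell)$. By
Lemma \ref{l:own}(ii), Proposition \ref{p:level}(i), and \eqref{eq:w}, the
function $\rho_i(\,\cdot\mid x_j)$ is nonnegative and nondecreasing, and its
weight is at most
\[
1-\int_0^{\lambda_i}w_i\dd\ell+\int_0^\infty(a+\varepsilon_i)\,w_i\dd\ell=1+a .\qedhere
\]
\end{proof}

The first part of the Main Result follows.

\begin{theorem}\label{th:main}
For every two-good random valuation $X$,
\[
\Rev(X)\le\Big(1+\frac{1}{2^{1/3}e}\Big)\,\CRev(X).
\]
In particular, if the goods are independent, then
$\SRev(X)\ge0.774\,\Rev(X)$.
\end{theorem}

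\begin{proof}
Suppose first that $X$ has finite support, and let $(q,s)$ be any mechanism.
Form a menu from the entry $(0,0,0)$, the entries $(q_1(x),q_2(x),s(x))$ for
those $x$ in the support with $s(x)>0$, and an entry $(1,1,T)$, where $T$ exceeds
$x_1+x_2$ on the support. By IC and IR, each type $x$ in the support with
$s(x)>0$ finds its original entry optimal in this menu. Let
$(\tilde q,\tilde s)$ be a mechanism that uses the menu and assigns these types
their original entries. All prices in the menu are nonnegative, so
$\tilde s\ge s$ on the support. Theorem \ref{th:pointwise} and Lemma
\ref{l:cover} give $\E[s(X)]\le(1+a)\,\CRev(X)$.

For general $X$, put $X_i^n:=\min\{\lfloor nX_i\rfloor/n,\,n\}$. Then $X^n$ has
finite support and converges to $X$, and $\CRev(X^n)\le\CRev(X)$ by Lemma
\ref{l:round}. By (F1),
\[
\Rev(X)\le\liminf_n\Rev(X^n)\le(1+a)\,\CRev(X).\qedhere
\]
\end{proof}

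Theorem \ref{th:main} also bounds the loss from ordinary separate prices when
the goods are dependent. Put
\[
\Lambda:=\max_{\{i,j\}=\{1,2\}}\;
\E\left[\,\sup_p\frac{\P[X_i\ge p\mid X_j]}{\P[X_i\ge p]}\right],
\]
where $p$ ranges over the prices with $\P[X_i\ge p]>0$. Thus $\Lambda$ measures
how much, on average, knowing one value can raise the demand for the other good.
It equals $1$ for independent goods.

\begin{corollary}\label{c:weak}
For every two-good random valuation with $\Lambda<\infty$,
\[
\Rev(X)\le(1+a)\,\Lambda\,\SRev(X).
\]
\end{corollary}

\begin{proof}
Since $p\,\P[X_i\ge p]\le\Rev(X_i)$ for every $p$, we have
$\E[\Rev(X_i\mid X_j)]\le\Lambda\,\Rev(X_i)$. Apply Theorem \ref{th:main}.
\end{proof}

\noindent\textbf{Example.} Let $(U_1,U_2)$ have density
$1+\tau(1-2u_1)(1-2u_2)$ on $[0,1]^2$, where $|\tau|\le1$ (the
Farlie--Gumbel--Morgenstern copula). Let $X_i$ be any nonnegative nondecreasing
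function of $U_i$. Then
\[
\P[U_i>u\mid U_j]=(1-u)\big(1+\tau u(2U_j-1)\big),
\]
and so $\Lambda\le1+\E[(\tau(2U_j-1))^+]=1+|\tau|/4$. Whatever the marginal
distributions, ordinary separate prices yield at least the fraction
$0.774/(1+|\tau|/4)$ of the optimal revenue. This exceeds $61.9\%$ throughout
the family.

\section{Monotonic Mechanisms}\label{s:monotonic}

For monotonic mechanisms we can reach the exact constant. The key fact, due to
Chen, Gravin, and Lu (2014), is that a monotonic function can be covered as soon
as it passes a family of tests against equal-revenue distributions. We include a
short proof of the two-variable version that we need. Let $V_1,V_2$ be as in
(F2).

\begin{lemma}\label{l:monotonic}
Let $f:\R_+^2\to\R_+$ be a Borel function, nondecreasing in both coordinates,
such that
\begin{equation}\label{eq:test}
\E[f(r_1V_1,r_2V_2)]\le c\,(r_1+r_2)\qquad\text{for all }r_1,r_2>0 .
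\end{equation}
Then $f$ has a $c$-cover on every finite subset of $(0,\infty)^2$.
\end{lemma}

\begin{proof}
Let $\nu$ be the measure $\mathrm{d}z/z^2$ on $(0,\infty)$. Dividing
\eqref{eq:test} by $r_1r_2$ gives
\begin{equation}\label{eq:hall}
\int_{E\times F}f\dd(\nu\otimes\nu)\le c\,\big(\nu(E)+\nu(F)\big)
\end{equation}
for $E=[r_1,\infty)$ and $F=[r_2,\infty)$. Since $f$ is nondecreasing, replacing
$E$ or $F$ by the upper half-line of the same measure cannot decrease the
integral. So \eqref{eq:hall} holds for all Borel sets $E,F$ of finite measure.

We may assume that the finite set is a grid
$\{y_1<\dots<y_m\}\times\{y_1'<\dots<y_n'\}$. Put $y_{m+1}=y'_{n+1}=\infty$, and
\[
\alpha_k:=\nu([y_k,y_{k+1})),\qquad\beta_l:=\nu([y'_l,y'_{l+1})),\qquad
f_{kl}:=f(y_k,y'_l).
\]
By \eqref{eq:hall} and monotonicity, all index sets $I,J$ satisfy
\[
\sum_{k\in I,\,l\in J}\alpha_k\beta_lf_{kl}\le
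c\sum_{k\in I}\alpha_k+c\sum_{l\in J}\beta_l .
\]
Regard each cell $(k,l)$ as having demand $\alpha_k\beta_lf_{kl}$, to be met from
a source $k$ with capacity $c\alpha_k$ and a source $l$ with capacity
$c\beta_l$. By the max-flow min-cut theorem, the last inequality implies that
all demands can be met. That is, there are $u_{kl},v_{kl}\ge0$ with
\begin{equation}\label{eq:flow}
u_{kl}+v_{kl}=f_{kl},\qquad
\sum_k\alpha_ku_{kl}\le c\ \ \text{for all }l,\qquad
\sum_l\beta_lv_{kl}\le c\ \ \text{for all }k .
\end{equation}

Choose the solution of \eqref{eq:flow} that minimizes
$\frac12\sum_{k,l}\alpha_k\beta_l(u_{kl}^2+v_{kl}^2)$. The constraints are linear,
so Lagrange multipliers exist. Write them as $\beta_l\eta_l$ and
$\alpha_k\xi_k$, with $\eta_l,\xi_k\ge0$, for the two families of inequalities
in \eqref{eq:flow}. Minimizing the Lagrangian in each cell gives
\begin{equation}\label{eq:kkt}
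u_{kl}=\Psi(f_{kl},\xi_k-\eta_l),\qquad v_{kl}=\Psi(f_{kl},\eta_l-\xi_k),
\end{equation}
where $\Psi(t,d):=\min\{t,(t+d)^+/2\}$. The function $\Psi$ is continuous and
nondecreasing in both arguments, and $\Psi(t,d)+\Psi(t,-d)=t$ for $t\ge 0$.

Put $L_k(\xi):=\sum_l\beta_l\Psi(f_{kl},\eta_l-\xi)$, and let $\xi_k'$ be the
least $\xi\ge0$ with $L_k(\xi)\le c$. Then $\xi'_k\le\xi_k$. Also, $\xi'_k$ is
nondecreasing in $k$, because $L_k(\xi)$ is. If $\xi'_k<\xi_k$, then $\xi_k>0$,
and complementary slackness gives $L_k(\xi_k)=c\ge L_k(\xi'_k)$. Each term of
$L_k$ is nonincreasing in $\xi$, so each takes the same value at $\xi_k'$ as at
$\xi_k$. Thus \eqref{eq:kkt} remains true with $\xi'_k$ in place of $\xi_k$, and
it follows that $u_{kl}$ is nondecreasing in $k$. By the symmetric argument,
$v_{kl}$ is nondecreasing in $l$.

Let $\rho_1(\,\cdot\mid y'_l)$ equal $u_{kl}$ on $[y_k,y_{k+1})$ and $0$ below
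$y_1$. Define $\rho_2(\,\cdot\mid y_k)$ from $v$ in the same way, and let both
functions vanish when the conditioning value is off the grid. By
\eqref{eq:flow}, this is a $c$-cover.
\end{proof}

We can now prove the second part of the Main Result.

\begin{theorem}\label{th:monotonic}
For every two-good random valuation $X$,
\[
\MonRev(X)\le(1+\omega)\,\CRev(X),
\]
with equality for $X=(V_1,V_2)$.
\end{theorem}

\begin{proof}
Let $(q,s)$ be a monotonic mechanism. IR gives $s(0)\le0$, and IC gives
$b(x)\ge b(0)=-s(0)$ for all $x$. Replacing $s$ by $s-s(0)$ therefore preserves
IC and IR and does not lower the revenue. So we may assume that $s\ge0$.

Fix $r_1,r_2>0$. For $v\in\R_+^2$, put $x:=(r_1v_1,r_2v_2)$ and
$x':=(r_1v_2,r_2v_1)$, and define
\[
\hat q_1(v):=\frac{r_1q_1(x)+r_2q_2(x')}{r_1+r_2},\quad
\hat q_2(v):=\frac{r_2q_2(x)+r_1q_1(x')}{r_1+r_2},\quad
\hat s(v):=\frac{s(x)+s(x')}{r_1+r_2}.
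\]
Type $v$ obtains the payoff $(b(x)+b(x'))/(r_1+r_2)$, and a misreport by $v$
amounts to misreports by $x$ and $x'$ in the original mechanism. Hence
$(\hat q,\hat s)$ is IC and IR. By (F2),
\[
\frac{2\,\E[s(r_1V_1,r_2V_2)]}{r_1+r_2}=\E[\hat s(V_1,V_2)]\le2(1+\omega).
\]
Thus $s$ satisfies \eqref{eq:test} with $c=1+\omega$.

Put $X_i^n:=\min\{(\lfloor nX_i\rfloor+1)/n,\,n\}$. Then $X^n$ has finite support
in $(0,\infty)^2$, and $s(X^n)\ge s(X)$ whenever $X_1,X_2\le n$. Lemmas
\ref{l:monotonic}, \ref{l:cover}, and \ref{l:round} give
\[
\E\big[s(X)\one_{X_1,X_2\le n}\big]\le\E[s(X^n)]\le(1+\omega)\big(\CRev(X)+2/n\big).
\]
Let $n\to\infty$. The case of equality is (F2).
\end{proof}

\section*{References}
\addcontentsline{toc}{section}{References}
\begin{list}{}{\setlength{\leftmargin}{1.8em}\setlength{\itemindent}{-1.8em}\setlength{\itemsep}{2pt}}

\item Babaioff, M., N. Nisan, and A. Rubinstein (2018), ``Optimal Deterministic
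Mechanisms for an Additive Buyer,'' \emph{EC 2018}; \emph{arXiv} 1804.06867.

\item Bateni, M., S. Dehghani, M. Hajiaghayi, and S. Seddighin (2015), ``Revenue
Maximization for Selling Multiple Correlated Items,'' \emph{ESA 2015};
\emph{arXiv} 1412.3187.

\item Cai, Y. and A. Oikonomou (2021), ``On Simple Mechanisms for Dependent
Items,'' \emph{EC 2021}; \emph{arXiv} 2106.10814.

\item Chawla, S., D. L. Malec, and B. Sivan (2010), ``The Power of Randomness in
Bayesian Optimal Mechanism Design,'' \emph{EC 2010}, 149--158.

\item Chen, N., N. Gravin, and P. Lu (2014), ``Optimal Competitive Auctions,''
\emph{STOC 2014}; \emph{arXiv} 1401.0880.

\item Cheng, Y., N. Gravin, K. Munagala, and K. Wang (2018), ``A Simple Mechanism
for a Budget-Constrained Buyer,'' \emph{arXiv} 1809.05207.

\item Giannakopoulos, Y. and J. Hahn (2026), ``On the Power of Determinism in
Multi-Item Auctions,'' \emph{arXiv} 2609.35711.

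\item Goldberg, A. V., J. D. Hartline, A. R. Karlin, M. Saks, and A. Wright
(2006), ``Competitive Auctions,'' \emph{Games and Economic Behavior} 55,
242--269.

\item Hart, S. and N. Nisan (2013), ``The Menu-Size Complexity of Auctions,''
\emph{EC 2013}, 565--566; \emph{arXiv} 1304.6116.

\item Hart, S. and N. Nisan (2017), ``Approximate Revenue Maximization with
Multiple Items,'' \emph{Journal of Economic Theory} 172, 313--347.

\item Hart, S. and P. J. Reny (2015), ``Maximal Revenue with Multiple Goods:
Nonmonotonicity and Other Observations,'' \emph{Theoretical Economics} 10,
893--922.

\item Hart, S. and P. J. Reny (2019), ``The Better Half of Selling Separately,''
\emph{ACM Transactions on Economics and Computation} 7(4); \emph{arXiv}
1712.08973.

\item Kupfer, R. (2017), ``A Note on Approximate Revenue Maximization with Two
Items,'' \emph{arXiv} 1712.03518.

\item Myerson, R. B. (1981), ``Optimal Auction Design,'' \emph{Mathematics of
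Operations Research} 6, 58--73.

\end{list}

\end{document}
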